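# Large zeros of linear recurrences: polylogarithmic sparsity and an optimal threshold in the initial values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luca, Ouaknine and Worrell call a zero $n$ of an integer linear recurrence sequence of height $H$ *large* if $n\ge\exp\exp(10H\log H)$. They prove that, for every $D$, only $O(X/(\log X)^D)$ integers up to $X$ are large zeros. We improve this to $(\log X)^{1/5+o(1)}$, and construct Universal Skolem Sets whose complements are as thin as any prescribed unbounded computable function. We then show that density zero persists when the threshold is lowered to one that is singly exponential in the bit length of the recurrence and linear in the bit length of the initial values. The linear dependence is optimal. Finally, we weaken the prime-gap hypothesis in their conditional decidability theorem. We do not prove unconditionally that the Skolem Problem is decidable.

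## 1. Introduction

A linear recurrence sequence (LRS) $u$ is given by integer initial values $u_0,\dots,u_{k-1}$ and an integer recurrence $a=(a_1,\dots,a_k)$:

$$u_{t+k}=a_1u_{t+k-1}+\dots+a_ku_t,\qquad a_k\ne0. \tag{1}$$

Put

$$H=\max_{i,j}\{k,|a_i|,|u_j|\},\quad A=\max_i\{2,k,|a_i|\},\quad U=\max_j\{3,|u_j|\},\quad B=\max\{A,U\},$$

where $0\le j<k$. For $\mathcal A\subseteq\mathbb N$, write $\mathcal A(X)=\#(\mathcal A\cap[0,X])$.

The Skolem Problem asks whether a given LRS has a zero. An infinite recursive set $\mathcal S\subseteq\mathbb N$ is a *Universal Skolem Set* if one can decide whether a given LRS has a zero in $\mathcal S$.

### Previous results

The Skolem Problem is decidable up to order four [MST, Ve] and is NP-hard [BP]. For simple LRS (those without repeated characteristic roots) it is decidable under the Skolem and $p$-adic Schanuel conjectures [BL+]. Universal Skolem Sets were introduced in [LOW21]. The paper [LM+] obtained one of positive lower density, and of density one under the Bateman–Horn conjecture.

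To my knowledge, the strongest results for general LRS are the two main theorems of Luca, Ouaknine and Worrell [LOW26]. Let $\mathcal L$ be the set of $n$ that are zeros of some nonzero non-degenerate LRS with $n\ge\exp\exp(10H\log H)$.

* **Unconditional theorem.** For every $D$, $\mathcal L(X)=O(X/(\log X)^D)$. Hence $\mathbb N\setminus\mathcal L$ is a Universal Skolem Set of density one.
* **Conditional theorem.** They define "good" primes $g_1<g_2<\cdots$, which have density one among the primes. If $g_{j+1}-g_j=O((\log g_j)^2)$, then LRS of sufficiently large height have no large zeros, and the Skolem Problem is decidable.

Shirandami [Sh] recently fixed the recurrence and let the initial values vary. He bounds the number of inequivalent sequences with a zero beyond a threshold linear in the logarithmic height of the coefficients. His results cover order three, and higher orders under a clustering condition on the roots. Theorem 2 below counts indices instead of sequences, and covers all recurrences at once.

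### New results

A zero $n$ of $u$ is *periodic* if $u$ vanishes on some progression $n+d\mathbb N$ with $d\ge1$. Otherwise it is *sporadic*. All zeros of a nonzero non-degenerate LRS are sporadic.

**Theorem 1 (sparsity).**

**(a)** $\mathcal L(X)\le(\log X)^{1/5+o(1)}$.

**(b)** For $C>0$ and $X\ge1$, at most $X^{8/C}$ integers $n\le X$ are sporadic zeros of some LRS with $n\ge B^{Ck}$.

**(c)** For every computable, nondecreasing, unbounded $f:\mathbb N\to\mathbb N$, there is a Universal Skolem Set that omits at most $f(X)$ integers of $[0,X]$, for every $X\in\mathbb N$.

By (a), all but $J^{1/5+o(1)}$ of the first $J$ dyadic intervals contain no large zero at all.

Part (c) is the limit of what can be done without solving the Skolem Problem. Suppose that the complement of a single Universal Skolem Set had counting function $O(f)$ for every such $f$. That complement would be finite, since otherwise we could take for $f$ the integer square root of its counting function. The Skolem Problem would then be decidable.

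Theorem 1 is proved by direct counting. The next theorem cannot be proved in that way, because exponentially many sequences compete for each index.

Write $u_t=\sum_iQ_i(t)\alpha_i^t$, where the $\alpha_i$ are the distinct characteristic roots. Partition the indices into classes $I_\nu$, with $i$ and $j$ in the same class when $\alpha_i/\alpha_j$ is a root of unity. Call a zero $n$ *essential* if

$$\sum_{i\in I_\nu}Q_i(n)\alpha_i^n\neq0\quad\text{for some }\nu.$$

Inessential zeros are easy to compute (Section 2), so the Skolem Problem is a problem about essential zeros. Every zero of a nonzero simple non-degenerate LRS is essential.

**Theorem 2 (threshold).**

**(a)** Fix a recurrence $a$. Let $U_0\ge3$, $X\ge1$ and $\ell=\log(U_0X)$. The number of $n\le X$ that are essential zeros of some integer solution of (1) with $U\le U_0$ is at most

$$A^{12k}\,\ell\,\bigl(1+\log^+(X/\ell)\bigr)^{k-1}.$$

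**(b)** Let $\mathcal E$ be the set of $n$ that are essential zeros of some LRS, of any order, with

$$n\ \ge\ A^{40k}\log U .$$

Then $\mathcal E(X)=o(X)$, and $\mathbb N\setminus\mathcal E$ is a Universal Skolem Set.

**(c)** If $\mathcal E(X)/X$ tends to zero at a computable rate, then the Skolem Problem is decidable.

For a fixed recurrence, (b) lowers the threshold from $\exp\exp(10U\log U)$ to $O(\log U)$. This is optimal. Every $n\ge2$ is an essential zero of $u_t=2^t-2^n$, for which $a=(3,-2)$ and $\log U\le n$. So $\log U$ cannot be replaced by any function that is $o(\log U)$, whatever the dependence on $a$. The sequences $u_t=t-n$ show that inessential zeros must be excluded.

**Theorem 3 (conditional bounds).**

**(a)** Suppose only that the good primes of [LOW26] satisfy

$$g_{j+1}-g_j=O\bigl(g_j^{1/4}/\log g_j\bigr).$$

Then every zero of a nonzero non-degenerate LRS is at most $\exp\exp((10+o(1))H\log H)$ as $H\to\infty$, and the Skolem Problem is decidable.

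**(b)** Let $0<\varepsilon<1/32$. All but at most $X^{1-2\varepsilon}$ primes up to $X$ are $\varepsilon$-good, in the sense of Section 6. Suppose that, for one such $\varepsilon$, the gap after each $\varepsilon$-good prime $g$ is $O(g^{1/2-16\varepsilon})$. Then there is a constant $C$ such that every sporadic zero of every LRS is at most $B^{Ck}$. Moreover, the Skolem Problem then lies in $\mathrm{NP}^{\mathrm{RP}}$, and in $\mathrm{coRP}$ at each fixed order.

The hypothesis of (a) follows from that of [LOW26]. Their conclusion is stated with $10$ in place of $10+o(1)$. However, their proof evaluates $10\cdot\frac1{10}\cdot\frac34$ as $\frac32$, and with their definitions it too gives $10+o(1)$.

The hypothesis of (b) allows much longer gaps than theirs but discards more primes. I do not claim that it follows from theirs.

## 2. Preliminaries

Fix a recurrence $a$. Let $K$ be the splitting field of its characteristic polynomial, so that $[K:\mathbb Q]\le k!$. Let $\omega$ be the number of roots of unity in $K$. Choose one root $\beta_\nu$ from each class, and write $\alpha_i=\zeta_i\beta_\nu$ for $i\in I_\nu$. Then $\zeta_i^\omega=1$.

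### Periodic and inessential zeros

Let $w_t=\sum_iR_i(t)\alpha_i^t$ be any complex solution of (1). For $t\equiv n\pmod\omega$,

$$w_t=\sum_\nu\Bigl(\sum_{i\in I_\nu}\zeta_i^nR_i(t)\Bigr)\beta_\nu^t .$$

For each $d\ge1$ the numbers $\beta_\nu^d$ are distinct and nonzero. In the definition of a periodic zero we may assume $\omega\mid d$. Uniqueness of exponential-polynomial representations therefore gives

$$n\text{ is a periodic zero of }w\iff\sum_{i\in I_\nu}\zeta_i^nR_i\text{ is the zero polynomial for every }\nu. \tag{2}$$

For an LRS, the inessential zeros congruent to $n$ modulo $\omega$ are the common roots, in that residue class, of these computable polynomials. We can thus decide whether a given zero is periodic or essential, and whether $u$ has a periodic zero. If it has none, its inessential zeros form a finite set that we can compute.

### Size of the coefficients

As in [LOW26], let $\Delta\ne0$ be the determinant of the $k\times k$ matrix with entries $t^j\alpha_i^t$. Here $0\le t<k$, and $j$ is less than the multiplicity of $\alpha_i$. Put $F_i=\Delta^2Q_i$. By Cramer's rule, $F_i\in\mathcal O_K[x]$.

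In every complex embedding we have $|\alpha_i|\le A+1\le A^2$, so the matrix entries have modulus at most $A^{3k}$. Hence $|\Delta|\le A^{4k^2}$, and the numerators in Cramer's rule have modulus at most $UA^{4k^2}$. The $F_i$ have $k$ coefficients in total. Thus, in every embedding,

$$\sum_i|F_i(t)|\le UA^{9k^2}X^k\qquad(0\le t\le X,\ X\ge1). \tag{3}$$

### Heights

For a place $v$ of $K$, let $|\cdot|_v$ extend the usual absolute value on $\mathbb Q_v$, and put $d_v=[K_v:\mathbb Q_v]/[K:\mathbb Q]$. The projective height of $x\in(K^\times)^s$ is

$$h(x)=\sum_vd_v\log\max_i|x_i|_v\ \ge0 .$$

Deleting coordinates does not increase it. With coordinatewise operations,

$$h(xy)\le h(x)+h(y),\qquad h(x^t)=t\,h(x)\ \ (t\in\mathbb N),\qquad h(x^{-1})\le(s-1)h(x). \tag{4}$$

If the $x_i$ are algebraic integers whose conjugates all have modulus at most $e^\eta$, then $h(x)\le\eta$.

We use two published Diophantine results.

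**Voutier's bound** [Vo]. An algebraic number of degree $d\ge2$ that is not a root of unity has absolute logarithmic height at least $2/(d(\log3d)^3)$.

This lower bound is at least $1/(3d^2)$, which is also valid for rationals other than $0,\pm1$. Since $\beta_\nu/\beta_{\nu'}$ has degree at most $k^2$,

$$h(\beta_\nu,\beta_{\nu'})\ge\frac1{3k^4}\qquad(\nu\ne\nu'). \tag{5}$$

**Evertse's theorem** ([Ev, Theorem 1], with $c=1$ and $d=1/2$). Let $S$ be a finite set of places of $K$ containing the archimedean ones, and let $s\ge2$. Only finitely many points of $\mathbb P^{s-1}(K)$ have $S$-integral coordinates $x_1,\dots,x_s$ such that $\sum_i x_i=0$, no proper nonempty subsum vanishes, and

$$\sum_{v\in S}\sum_id_v\log|x_i|_v\le\tfrac12h(x).$$

## 3. Proof of Theorem 1

The paper [LOW26] uses a doubly exponential bound for the number of zeros of one sequence. For integer recurrences, Skolem's $p$-adic method gives a singly exponential bound. Results of this kind are classical (see [EPSW]), and we include a proof.

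**Lemma 4.** Let $p$ be an odd prime not dividing $a_k$. There is a positive integer $T<p^k$ such that, on each residue class modulo $T$, every complex solution $w$ of (1) either vanishes identically or has fewer than $2k$ zeros. In particular, $w$ has at most $2kp^k$ sporadic zeros.

*Proof.* Let $G$ be the companion matrix, so that $w_t$ is the first coordinate of $G^t\mathbf w$, where $\mathbf w=(w_0,\dots,w_{k-1})$. Modulo $p$, the matrix $G$ is a unit of the ring $\mathbb F_p[G]$, which has at most $p^k$ elements. Its order $T$ is therefore less than $p^k$. Write $G^T=I+pN$ with $N$ an integer matrix.

Fix $0\le r<T$ such that $w$ does not vanish identically on $r+T\mathbb N$. Apply to $w$ a $\mathbb Q$-linear map to $\mathbb Q$ that is nonzero on one of these terms. This preserves the recurrence and all existing zeros, so we may assume that $w$ is rational.

Let $b_j$ be the first coordinate of $N^jG^r\mathbf w$. For $z\in\mathbb N$,

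$$w_{r+Tz}=\sum_{j\ge0}\frac{p^jb_j}{j!}\,z(z-1)\cdots(z-j+1). \tag{6}$$

By Cayley–Hamilton, every $b_j$ is an integer combination of $b_0,\dots,b_{k-1}$. After scaling $w$, these $k$ numbers are integers, not all divisible by $p$.

Since $v_p(p^j/j!)\ge j/2$, the right side of (6) is a power series in $z$ whose coefficients tend to zero $p$-adically. Let $\mu=\min_jv_p(p^jb_j/j!)$, and let $J$ be the largest index attaining this minimum. Then $J/2\le\mu\le k-1$.

After division by $p^\mu$, the series reduces modulo $p$ to a polynomial of degree exactly $J$. By Strassmann's theorem it has at most $J\le2k-2$ zeros in $\mathbb Z_p$. ∎

We can always choose $p\le2|a_k|+1$, by taking a prime factor of $2|a_k|+1$. By Chebyshev's estimate for the product of the primes up to a given bound, we can also choose $p=O(\log(2|a_k|))$.

**Proof of (a).** Let $H_0$ be the largest integer with $10H_0\log H_0\le\log\log X$. Every element of $\mathcal L\cap[0,X]$ is a sporadic zero of an LRS of height at most $H_0$.

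There are at most $H_0(2H_0+1)^{2H_0}$ such LRS. By Lemma 4, each has at most $2H_0(c\log H_0)^{H_0}$ sporadic zeros, where $c$ is absolute. Thus

$$\log\mathcal L(X)\le2H_0\log H_0+O(H_0\log\log H_0)\le\bigl(\tfrac15+o(1)\bigr)\log\log X .$$

Allowing $a_k=0$, for sequences that are not eventually zero, changes nothing: apply Lemma 4 to a tail, at a cost of at most $k$ further zeros.

**Proof of (b).** For $W\ge1$,

$$\#\{\text{LRS with }B^k\le W\}\le W^5. \tag{7}$$

Indeed, $k\le W$. For each possible $k$ we have $W^{1/k}\ge3$, so there are at most $(2W^{1/k}+1)^{2k}\le W^4$ choices of data.

Each of these LRS has at most $2k(2B+1)^k\le B^{3k}\le W^3$ sporadic zeros. Take $W=X^{1/C}$.

**Proof of (c).** We may assume $f(n)\le\sqrt n$. Put $Z(H)=2H^2(2H+1)^{3H}$. By Lemma 4, all LRS of height at most $H$ together have at most $Z(H)$ sporadic zeros.

Let $\mathcal F$ be the set of $n$ that are sporadic zeros of some LRS with $Z(H)\le f(n)$. This set is recursive. Considering the largest $H$ with $Z(H)\le f(X)$, if there is one, shows that $\mathcal F(X)\le f(X)$.

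Put $\mathcal S=\mathbb N\setminus\mathcal F$, and let $u$ be given. If $u$ has a periodic zero, then it has a zero in $\mathcal S$, because $\mathcal S$ has density one. Otherwise every zero $n\in\mathcal S$ satisfies $f(n)<Z(H)$. This leaves a computable finite range to search. ∎

## 4. Exponential equations with moving coefficients

In the next proposition the coefficients may depend on the exponent in an arbitrary way. The determinant estimate in the proof is a gap principle of the kind used for unit equations (see [ESS]). We combine it with the linear growth of heights along an orbit and an induction on dimension.

**Proposition 5.** Let $s\ge2$, and let $\beta\in(K^\times)^s$ satisfy $h(\beta_i,\beta_j)\ge\lambda>0$ for $i\ne j$. Let $\mathcal Z$ be a set of integers in $[0,X]$. Suppose that for each $t\in\mathcal Z$ there is $c_t\in(K^\times)^s$ with

$$h(c_t)\le\eta,\qquad\sum_{i=1}^sc_{t,i}\beta_i^t=0 .$$

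If $R\ge\max\{1,\,2s^2(\eta+\log s)/\lambda\}$, then

$$\#\mathcal Z\le RM^{s-1},\qquad\text{where }M=6s^2\bigl(1+\log^+(X/R)\bigr).$$

*Proof.* Put $x_t=c_t\beta^t\in K^s$. Let $N_r$ be the largest size of a set $\mathcal Y\subseteq\mathcal Z$ for which the $x_t$, $t\in\mathcal Y$, span a space of dimension at most $r$. Then $N_0=0$ and $N_{s-1}=\#\mathcal Z$. We shall prove

$$N_r\le3R+MN_{r-1}\qquad(1\le r\le s-1). \tag{8}$$

This gives $\#\mathcal Z\le3R(1+M+\dots+M^{s-2})\le RM^{s-1}$, as required.

Let $\mathcal Y$ be nonempty, with span $V$ of dimension at most $r$. The $s$ coordinate functions are linearly dependent on $V$, and none vanishes identically there. Choose a minimal dependent set $I$ of coordinates, of size $q+1\ge2$, and let

$$\sum_{i\in I}b_ix_i=0\qquad(x\in V)$$

be the corresponding relation. By minimality, all the $b_i$ are nonzero, and the projection $\pi(V)$ onto the coordinates in $I$ has dimension $q$.

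Put $\gamma=(\beta_i)_{i\in I}$ and $\psi(t)=h(b\gamma^t)$. Note that $h(\gamma)\ge\lambda$. We will not need any bound on the height of $b$.

*Step 1: $\psi$ grows away from its minimum.* Let $t^*$ minimise $\psi$ among the integers of $[0,X]$. For integers $t'\le t''$, (4) gives

$$(t''-t')h(\gamma)=h\bigl(b\gamma^{t''}(b\gamma^{t'})^{-1}\bigr)\le\psi(t'')+q\psi(t').$$

Apply this to $t$ and $t^*$, in the appropriate order. For every integer $t\in[0,X]$ we get

$$|t-t^*|\,h(\gamma)\le s\,\psi(t). \tag{9}$$

*Step 2: independent vectors cannot have nearby indices.* Suppose that $t_1<\dots<t_q$ lie in $\mathcal Y$ and that the $\pi(x_{t_j})$ are linearly independent. Put $y=b\gamma^{t_1}$. Consider the $q\times(q+1)$ matrix with entries

$$b_ic_{t_j,i}\gamma_i^{t_j}=y_i\cdot c_{t_j,i}\gamma_i^{t_j-t_1}\qquad(1\le j\le q,\ i\in I).$$

It has rank $q$, and each row sums to zero. Its maximal minors are therefore all equal, up to sign, to a single $D\ne0$.

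At a place $v$, compute $D$ by deleting a column for which $|y_i|_v$ is largest. This gives

$$|D|_v\le\max\{1,|q!|_v\}\cdot\frac{\prod_{i\in I}|y_i|_v}{\max_{i\in I}|y_i|_v}\cdot\prod_{j=1}^q\max_{i\in I}\bigl|c_{t_j,i}\gamma_i^{t_j-t_1}\bigr|_v .$$

Take logarithms and sum with weights $d_v$. The product formula, applied to $D$ and to each $y_i$, yields

$$\psi(t_1)\le\log q!+q\eta+q(t_q-t_1)h(\gamma).$$

Together with (9) and $h(\gamma)\ge\lambda$, this gives

$$|t_1-t^*|\le R/2+s^2(t_q-t_1). \tag{10}$$

*Step 3: covering.* At most $3R$ integers satisfy $|t-t^*|\le R$. Put $\rho=1+1/(2s^2)$. The remaining integers of $[0,X]$ lie in the intervals

$$J_m^\pm=\{t:\ R\rho^m<\pm(t-t^*)\le R\rho^{m+1}\},\qquad m\ge0,\quad R\rho^m<X .$$

Since $\log\rho\ge1/(3s^2)$, there are at most $2+6s^2\log^+(X/R)\le M$ such intervals.

If $t_1,\dots,t_q$ as in Step 2 all lay in one $J_m^\pm$, then (10) would give

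$$R\rho^m<R/2+R\rho^m/2,$$

which is false. So the $\pi(x_t)$ with $t\in\mathcal Y\cap J_m^\pm$ do not span $\pi(V)$, and the corresponding $x_t$ span a proper subspace of $V$. Hence $\#(\mathcal Y\cap J_m^\pm)\le N_{r-1}$. This proves (8). ∎

## 5. Proof of Theorem 2

There are no essential zeros when $k=1$, so assume $k\ge2$. Put $\lambda=1/(3k^4)$. For an essential zero $n$ of $u$, define the algebraic integers

$$c_{n,\nu}=\sum_{i\in I_\nu}F_i(n)\zeta_i^n.$$

They satisfy

$$\sum_\nu c_{n,\nu}\beta_\nu^n=\Delta^2u_n=0. \tag{11}$$

They are not all zero, so at least two of them are nonzero.

### Proof of (a)

For each $n$ to be counted, choose one sequence witnessing it. Sort the $n$ by the support of $(c_{n,\nu})_\nu$. There are at most $2^k\le A^k$ supports, each of size $s\le k$.

For each support, (3) and (5) allow us to apply Proposition 5 with

$$\eta=\log U_0+9k^2\log A+k\log X .$$

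We may take $R=A^{16}\ell$, because $\ell\ge1$ and

$$2s^2(\eta+\log s)/\lambda\le6k^6\bigl(k\ell+10k^2\log A\bigr)\le66A^9\ell\le A^{16}\ell .$$

Since $6k^2\le A^5$, the total count is at most

$$A^k\cdot A^{16}\ell\cdot\bigl(A^5(1+\log^+(X/\ell))\bigr)^{k-1}.$$

The exponent of $A$ is $6k+11\le12k$. ∎

### Proof of (b)

Write $\mathcal E=\bigcup_a\mathcal E_a$, where $\mathcal E_a$ is the contribution of the recurrence $a$.

*A summable bound.* Suppose that $\mathcal E_a(X)>0$. Then $A^{40k}\le X$, and every relevant sequence has $U\le U_0:=\exp(XA^{-40k})$. Apply (a), with

$$\ell=XA^{-40k}+\log X\le X.$$

For $y\ge1$ we have $1+\log y\le2k\,y^{1/(2k)}$, and hence $(1+\log y)^{k-1}\le A^{2k}\sqrt y$. Therefore

$$\mathcal E_a(X)\le A^{14k}\sqrt{X\ell}\le A^{-6k}X+A^{14k}\sqrt{X\log X}.$$

Also $A^{14k}\le A^{-5k}X^{19/40}$. So there is an absolute constant $c$ such that

$$\mathcal E_a(X)/X\le cA^{-5k}\qquad\text{for all }a\text{ and all }X\ge1. \tag{12}$$

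At most $(2A+1)^k\le A^{3k}$ recurrences have given parameters $k$ and $A$. Since $\sum_{k,A\ge2}A^{-2k}<\infty$, the right side of (12) is summable over all recurrences.

*Each $\mathcal E_a$ is finite.* Fix $a$. Choose a finite set $S$ of places, containing the archimedean ones, such that all the $\beta_\nu$ are $S$-units.

Let $n\in\mathcal E_a$. By (3), all conjugates of the $c_{n,\nu}$ have modulus at most $e^\eta$, where now

$$\eta=nA^{-40k}+9k^2\log A+k\log n .$$

If $n$ is large in terms of $a$, then $k\eta\le\lambda n/3$.

Among the nonzero terms of (11), choose a minimal nonempty vanishing subsum. Let $x=(c_{n,\nu}\beta_\nu^n)_{\nu\in J}$ be the vector of its terms, so that $\#J\ge2$. By (4) and (5),

$$h(x)\ge\lambda n-k\eta\ge\tfrac23\lambda n .$$

The coordinates of $x$ are algebraic integers, and

$$\sum_{v\in S}\sum_{\nu\in J}d_v\log|x_\nu|_v=\sum_{v\in S}\sum_{\nu\in J}d_v\log|c_{n,\nu}|_v\le k\eta\le\tfrac12h(x).$$

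By Evertse's theorem, $x$ represents one of finitely many projective points. So $h(x)$ is bounded in terms of $a$, and therefore so is $n$.

*Conclusion.* We have $\mathcal E_a(X)/X\to0$ for each $a$. By (12) and dominated convergence,

$$\mathcal E(X)/X\le\sum_a\mathcal E_a(X)/X\longrightarrow0 .$$

For a given $n$, only finitely many LRS satisfy $A^{40k}\log U\le n$, and they can be listed. Hence $\mathcal E$ is recursive.

Now let $u$ be given. If $u$ has a periodic zero, then it has a zero outside $\mathcal E$, because $\mathcal E$ has density zero. Otherwise, any zero outside $\mathcal E$ is either less than $A^{40k}\log U$ or one of the finitely many computable inessential zeros. All these candidates can be checked. ∎

### Proof of (c)

Let $n\ge4A^{40k}\log U$ be an essential zero of $u$. For an integer $0\le j\le nA^{-42k}$, consider the shifted sequence $(u_{t+j})_{t\ge0}$. It satisfies the same recurrence and has $n-j$ as an essential zero. Its parameter $U_j$ is at most $A^{2j}U$, so

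$$A^{40k}\log U_j\le n/4+2nA^{-2k}\log A\le n/2\le n-j .$$

Thus every such $n-j$ lies in $\mathcal E$, and $\mathcal E(n)/n>A^{-42k}$.

A computable rate of convergence would therefore bound $n$ computably in terms of $k$ and $A$. All essential zeros could then be found by a finite search, and Section 2 deals with the others. ∎

The only ineffective step in the proof of Theorem 2(b) is the appeal to Evertse's theorem.

## 6. Proof of Theorem 3

We use the Frobenius congruence of [LOW26], combined with Lemma 4 and extended to degenerate sequences. For $\sigma\in\mathrm{Gal}(K/\mathbb Q)$ and $m\in\mathbb N$, put

$$v_{m,\sigma}=\sum_iF_i(m)\,\sigma(\alpha_i)\,\alpha_i^m\in\mathcal O_K .$$

For $Y\ge1$, call a prime $P$ *$(u,Y)$-bad* if it divides a nonzero norm $\mathrm N_{K/\mathbb Q}(v_{m,\sigma})$ for some $\sigma$ and some $m\le Y$.

**Lemma 6.**

(i) There are at most $B^{9k}Y^2$ primes that are $(u,Y)$-bad.

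(ii) If $n$ is a sporadic zero of $u$, then all but at most $A^{7k}$ primes in $[n-Y,n]$ are $(u,Y)$-bad.

*Proof.* (i) By (3), for $m\le Y$ every conjugate of $v_{m,\sigma}$ has modulus at most

$$UA^{9k^2}Y^kA^{2(Y+1)}\le\exp(15B^3Y).$$

Each nonzero norm therefore has at most $30\,k!\,B^3Y$ prime factors. There are at most $2Yk!$ pairs $(m,\sigma)$, and $60(k!)^2B^3\le B^{9k}$.

(ii) Since $\varphi(\omega)\le k!$, at most $k!$ primes divide $\omega$. Let $P\in[n-Y,n]$ be a prime that does not divide $\omega$ and is not $(u,Y)$-bad. Put $m=n-P$, and let $\mathfrak p$ be a prime ideal above $P$.

The decomposition group of $\mathfrak p$ maps onto the Galois group of the residue field. So there is $\sigma$ with $\sigma(x)\equiv x^P\pmod{\mathfrak p}$ for all $x\in\mathcal O_K$. Then

$$0=\Delta^2u_n\equiv v_{m,\sigma}\pmod{\mathfrak p}.$$

As $P$ is not $(u,Y)$-bad, $v_{m,\sigma}=0$.

The roots of unity of $K$ are distinct modulo $\mathfrak p$, so $\sigma(\zeta_i)=\zeta_i^P$. For each class,

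$$\sum_{i\in I_\nu}\zeta_i^m\sigma(\alpha_i)F_i=\sigma(\beta_\nu)\sum_{i\in I_\nu}\zeta_i^nF_i .$$

Since $n$ is sporadic, (2) shows that $m$ is a sporadic zero of $(v_{t,\sigma})_{t\ge0}$. This sequence is a complex solution of (1). By Lemma 4, each $\sigma$ allows at most $2k(2A+1)^k$ values of $m$, and $m$ determines $P$.

The number of exceptional primes is thus at most $k!\,\bigl(1+2k(2A+1)^k\bigr)\le A^{7k}$. ∎

### Proof of (a)

Put $\Phi(x)=\log\log x/(10\log\log\log x)$, which is increasing for large $x$. We recall the definition in [LOW26]. Let $P$ be a large prime, and let $X$ be the power of $2$ with $X/2<P<X$. Then $P$ is bad if it divides a nonzero norm of some $v_{m,\sigma}$, where $m\le X^{1/4}$ and the LRS is non-degenerate, of sufficiently large height $H<\Phi(X)$. There $\sigma$ may be any permutation of the roots, which includes the Galois permutations.

Let $u$ be nonzero and non-degenerate, with $H$ sufficiently large. Suppose that $u_n=0$, where $n$ is large and $H<\Phi(n/2)$. Put $Y=(n/2)^{1/4}$.

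Every $(u,Y)$-bad prime in $[n-Y,n]$ is bad in the sense of [LOW26]. By Lemma 6(ii), the number of good primes in this interval is at most

$$A^{7k}\le H^{7H}\le(\log n)^{7/10}.$$

The gap hypothesis supplies $\gg\log n$ good primes there. This is a contradiction once $n$ exceeds an absolute constant $n_0$.

Hence every zero $n>n_0$ satisfies $\Phi(n/2)\le H$, which gives $\log\log n\le(10+o(1))H\log H$.

To decide the Skolem Problem, split the input effectively into subsequences that are non-degenerate or zero. Search each nonzero one up to $\exp\exp(11H\log H)$. The finitely many sequences of small height are handled by a fixed table, as in [LOW26]. ∎

### Proof of (b)

Call a prime $P$ *$\varepsilon$-bad* if it is $(u,P^{1/2-8\varepsilon})$-bad for some LRS $u$ with $B^k\le P^\varepsilon$. Call it *$\varepsilon$-good* otherwise. By (7) and Lemma 6(i), the number of $\varepsilon$-bad primes up to $X$ is at most

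$$X^{5\varepsilon}\cdot X^{9\varepsilon}\cdot X^{1-16\varepsilon}=X^{1-2\varepsilon}.$$

Let $n$ be a sporadic zero of $u$ with $B^k\le(n/2)^\varepsilon$, and put $Y=(n/2)^{1/2-8\varepsilon}$. Every $(u,Y)$-bad prime in $[n-Y,n]$ is $\varepsilon$-bad. By Lemma 6(ii), this interval contains at most $A^{7k}\le n^{7\varepsilon}$ primes that are $\varepsilon$-good.

For large $n$, the gap hypothesis supplies $\gg n^{8\varepsilon}$ of them. So $n\le n_0$ for a constant $n_0$ independent of $u$. Consequently every sporadic zero of every LRS satisfies

$$n\le\max\{n_0,\,2B^{k/\varepsilon}\}\le B^{Ck}$$

for a suitable constant $C\ge2$.

If $u$ has a periodic zero, then by Lemma 4 it vanishes on a whole residue class modulo some $T<(2B+1)^k\le B^{2k}$. Thus any LRS with a zero has one in $[0,B^{Ck}]$.

Such an index has polynomially many bits, so it can be guessed. By repeated squaring, $u_n$ is computed by an arithmetic circuit of polynomial size. Testing whether such a circuit evaluates to zero is in $\mathrm{coRP}$ [Sc]. This places the Skolem Problem in $\mathrm{NP}^{\mathrm{RP}}$.

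Finally, Bacik, Ouaknine and Worrell [BOW] prove that, at each fixed order, deciding whether an LRS has a zero in $[0,N]$, with $N$ given in binary, is in $\mathrm{coRP}$. Taking $N=B^{\lceil C\rceil k}$ gives the last assertion. ∎

## References

**[BL+]** Y. Bilu, F. Luca, J. Nieuwveld, J. Ouaknine, D. Purser, J. Worrell, *Skolem meets Schanuel*, MFCS 2022.

**[BOW]** P. Bacik, J. Ouaknine, J. Worrell, *On the complexity of the Skolem Problem at low orders*, arXiv:2507.11234.

**[BP]** V. Blondel, N. Portier, *The presence of a zero in an integer linear recurrent sequence is NP-hard to decide*, Linear Algebra Appl. 351/352 (2002), 91–98.

**[EPSW]** G. Everest, A. van der Poorten, I. Shparlinski, T. Ward, *Recurrence Sequences*, AMS, 2003.

**[ESS]** J.-H. Evertse, H. P. Schlickewei, W. M. Schmidt, *Linear equations in variables which lie in a multiplicative group*, Ann. of Math. 155 (2002), 807–836.

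**[Ev]** J.-H. Evertse, *On sums of S-units and linear recurrences*, Compositio Math. 53 (1984), 225–244.

**[LM+]** F. Luca, J. Maynard, A. Noubissie, J. Ouaknine, J. Worrell, *Skolem meets Bateman–Horn*, arXiv:2308.01152.

**[LOW21]** F. Luca, J. Ouaknine, J. Worrell, *Universal Skolem Sets*, LICS 2021.

**[LOW26]** F. Luca, J. Ouaknine, J. Worrell, *Conjectural decidability of the Skolem Problem*, arXiv:2607.15510.

**[MST]** M. Mignotte, T. Shorey, R. Tijdeman, *The distance between terms of an algebraic recurrence sequence*, J. reine angew. Math. 349 (1984).

**[Sc]** A. Schönhage, *On the power of random access machines*, ICALP 1979.

**[Sh]** V. Shirandami, *Pseudo-effectivity in the Skolem–Mahler–Lech theorem*, arXiv:2609.32901.

**[Ve]** N. K. Vereshchagin, *The problem of appearance of a zero in a linear recurrence sequence*, Mat. Zametki 38 (1985).

**[Vo]** P. Voutier, *An effective lower bound for the height of algebraic numbers*, Acta Arith. 74 (1996), 81–95.
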